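\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Conformal Descent and Area-Minimizing $2$-Spheres]{Conformal Descent and the Rigidity of Area-Minimizing $2$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of J.~Zhu: if a closed oriented manifold of dimension $n+2\leq 7$ has scalar curvature $R\geq 2$ and maps to $\mathbf S^2\times T^n$ with nonzero degree, then its non-contractible spheres have least area at most $4\pi$, with equality only if it is covered by $\mathbf S^2\times\mathbf R^n$. The main observation is that the tensor $R_g\,g$ does not decrease in the conformal descent of Schoen and Yau. No warped products, weights, foliations or soap bubbles are needed.
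\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are smooth and connected. We write $R_g$ for the scalar curvature of a metric $g$, $A_g$ for area, and $\Delta_g=\Div\nabla$. Inequalities between symmetric $2$-tensors are meant in the sense of quadratic forms. For a closed Riemannian manifold $(M,g)$, set
\begin{equation*}
\mathcal A_{\mathbf S^2}(M,g)=\inf\left\{A_g(S)\,:\,S\text{ is an immersed $2$-sphere in $M$ that is not null-homotopic}\right\}.
\end{equation*}

H.~Bray, S.~Brendle and A.~Neves \cite{BBN} showed that this quantity is at most $4\pi$ on a closed $3$-manifold with $\pi_2\neq0$ and $R_g\geq2$, and they determined the case of equality. Our purpose is to give a simpler proof of the following higher-dimensional counterpart, due to J.~Zhu.

\begin{theorem}[\cite{Zhu}]\label{Thm: main}
Let $(M^{n+2},g)$ be a closed oriented Riemannian manifold with $n+2\leq7$ and $R_g\geq2$. Suppose that some map $f:M\to\mathbf S^2\times T^n$ has nonzero degree. Then $\mathcal A_{\mathbf S^2}(M,g)\leq4\pi$. If equality holds, the universal covering of $(M,g)$ is isometric to the product of the unit sphere $\mathbf S^2$ and the Euclidean space $\mathbf R^n$.
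\end{theorem}

\begin{remark}
The bound on the dimension is used only to obtain smooth minimizing hypersurfaces in Theorem \ref{Thm: GMT}.
\end{remark}

Zhu proved the inequality by torical symmetrization, following M.~Gromov \cite{Gro18}. Each minimizing hypersurface is replaced by a warped product with a circle, the next minimizer is shown to be torus-invariant, and the area bound is extracted from a multiply warped metric on $\mathbf S^2\times T^n$. One can instead carry the warping functions as weights and use the second variation of weighted area, as in the minimal slicings of R.~Schoen and S.-T.~Yau \cite{SY17}. Weighted scalar curvature also underlies the recent $2$-systolic inequalities in all dimensions of Y.~Bi and Zhu \cite{BZ} and of J.~Wang and Z.~Xie \cite{WX}.

For the case of equality, Zhu used constant mean curvature foliations and soap bubbles at every level of the slicing. Gromov and Zhu \cite[Section 2]{GZ} later found a shorter route, modelled on the Bourguignon--Kazdan--Warner deformation. They first show that the scalar curvature is constant. They then differentiate the first eigenvalue of $-\Delta+R/2$ along deformations that increase the metric, obtain $\Ric\geq0$, and deduce the splitting. The same strategy, followed by the Bochner formula, is used in \cite{WX}.

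We return to the original descent of Schoen and Yau \cite{SY79}, in which one takes an ordinary stable minimal hypersurface, changes its metric conformally, and repeats. This method may seem unable to bound an area, since it controls neither the conformal factor nor the size of the new scalar curvature. However, it does control their product. We keep $g$ fixed to measure areas, and run the descent with a second metric $h$ satisfying
\begin{equation}\label{Eq: condition}
R_h\,h\geq\sigma g
\end{equation}
for a constant $\sigma>0$. Condition \eqref{Eq: condition} survives each step with the same $\sigma$. On a surface it gives $R_h\,\mathrm d\mu_h\geq\sigma\,\mathrm d\mu_g$, so the Gauss--Bonnet formula yields the sharp bound.

The same estimate settles the case of equality, with no further look at the hypersurfaces. If $R_g\not\equiv2$, or if some harmonic $1$-form $\alpha$ is not parallel, then a conformal multiple of $g+t\,\alpha\otimes\alpha$ satisfies \eqref{Eq: condition} with $\sigma>2$. The idea of increasing the metric comes from \cite{GZ}. Taking the direction $\alpha\otimes\alpha$ and solving one Poisson equation replaces both of their steps, avoids eigenvalue perturbation, and produces the parallel forms directly.

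Several other ingredients are also known. The tensor $R_g\,g$ appears in the comparison theorems of M.~Listing \cite{Lis} and in Gromov's lectures \cite{Gro23}. The standard conformal identity in Lemma \ref{Lem: conformal} is used in \cite[Section 2.1]{BZ} to pass from positive weighted scalar curvature to positive scalar curvature. The statement of Proposition \ref{Prop: sphere} also follows from the Gauss--Bonnet inequality of \cite{GZ}, which is proved there by symmetrization. Harmonic $1$-forms were used by D.~Stern \cite{Ste}, through their level sets, to prove a homological version of the three-dimensional theorem. What appears to be new is the use of \eqref{Eq: condition} as the induction hypothesis, together with the one-step deformation in Lemma \ref{Lem: deformation}.

Section 2 contains the proof of the inequality, and Section 3 treats the case of equality. Apart from the classical Theorem \ref{Thm: GMT}, we use only textbook Riemannian geometry and linear elliptic theory.

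\section{Conformal Descent}

We recall the existence and regularity of homologically area-minimizing hypersurfaces.

\begin{theorem}[see \cite{Fed,Sim}]\label{Thm: GMT}
Let $(N^m,h)$ be a closed oriented Riemannian manifold with $3\leq m\leq7$. Every nonzero class in $H_{m-1}(N;\mathbf Z)$ is a finite sum $\sum_jk_j[\Sigma_j]$, where the $k_j$ are positive integers and the $\Sigma_j$ are closed, connected, oriented, smoothly embedded, stable minimal hypersurfaces.
\end{theorem}

The following computation will be used both for the inequality and for the rigidity.

\begin{lemma}\label{Lem: conformal}
Let $\gamma$ be a metric on a manifold of dimension $m\geq2$, and let $u$ be a smooth positive function. Then $\hat\gamma=u^{2/(m-1)}\gamma$ satisfies
\begin{equation*}
R_{\hat\gamma}\,\hat\gamma\geq\left(R_\gamma-2u^{-1}\Delta_\gamma u\right)\gamma.
\end{equation*}
\end{lemma}

\begin{proof}
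Write $\hat\gamma=e^{2w}\gamma$ with $w=(\log u)/(m-1)$. By the formula for a conformal change,
\begin{align*}
e^{2w}R_{\hat\gamma}&=R_\gamma-2(m-1)\Delta_\gamma w-(m-1)(m-2)|\mathrm dw|_\gamma^2\\
&=R_\gamma-2u^{-1}\Delta_\gamma u+\frac{m}{m-1}|\mathrm d\log u|_\gamma^2.
\end{align*}
Drop the last term and multiply by $\gamma$.
\end{proof}

\begin{proposition}\label{Prop: sphere}
Let $N^{n+2}$ be a closed oriented manifold with $0\leq n\leq5$. Suppose that $b\in H^2(N;\mathbf Z)$ and $a_1,\ldots,a_n\in H^1(N;\mathbf Z)$ satisfy
\begin{equation}\label{Eq: cup}
\int_Nb\cup a_1\cup\cdots\cup a_n\neq0.
\end{equation}
Let $g$ and $h$ be metrics on $N$ with $R_h\,h\geq\sigma g$ for a constant $\sigma>0$. Then $N$ contains an embedded $2$-sphere $S$ with $\int_Sb\neq0$ and $A_g(S)\leq8\pi/\sigma$.
\end{proposition}

\begin{proof}
We argue by induction on $n$. The hypothesis forces $R_h>0$, so $R_h\,h$ is a metric. If $n=0$, its area element is $R_h\,\mathrm d\mu_h$, and the Gauss--Bonnet formula gives
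\begin{equation*}
0<\sigma A_g(N)\leq\int_NR_h\,\mathrm d\mu_h=4\pi\chi(N).
\end{equation*}
Hence $N$ is a sphere, and we take $S=N$.

Now let $n\geq1$. Apply Theorem \ref{Thm: GMT} in $(N,h)$ to the Poincar\'e dual of $a_n$, which is nonzero by \eqref{Eq: cup}. Then
\begin{equation*}
\sum_jk_j\int_{\Sigma_j}b\cup a_1\cup\cdots\cup a_{n-1}=\pm\int_Nb\cup a_1\cup\cdots\cup a_n\neq0.
\end{equation*}
So one of these hypersurfaces, call it $\Sigma$, satisfies \eqref{Eq: cup} with the restrictions of $b,a_1,\ldots,a_{n-1}$.

Let $\gamma=h|_\Sigma$ be the induced metric, and let $\nu$ and $B$ be the unit normal and the second fundamental form of $\Sigma$ in $(N,h)$. Since $\Sigma$ is minimal, the Gauss equation expresses its Jacobi operator as
\begin{equation*}
-\Delta_\gamma-\Ric_h(\nu,\nu)-|B|^2=-\Delta_\gamma-\tfrac12\left(R_h-R_\gamma+|B|^2\right).
\end{equation*}
Let $u>0$ be a first eigenfunction of this operator. Its eigenvalue $\lambda$ is nonnegative by stability, so
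\begin{equation*}
R_\gamma-2u^{-1}\Delta_\gamma u=R_h+|B|^2+2\lambda\geq R_h.
\end{equation*}
As $\dim\Sigma=n+1\geq2$, Lemma \ref{Lem: conformal} shows that the metric $\hat\gamma=u^{2/n}\gamma$ satisfies
\begin{equation*}
R_{\hat\gamma}\,\hat\gamma\geq(R_h\,h)|_\Sigma\geq\sigma\,g|_\Sigma.
\end{equation*}
The induction hypothesis, applied to $\Sigma$ with the metrics $g|_\Sigma$ and $\hat\gamma$, provides the sphere $S\subset\Sigma\subset N$.
\end{proof}

\begin{corollary}\label{Cor: area}
Let $(M,g)$ be as in Theorem \ref{Thm: main}. Then $\dim H^1(M;\mathbf R)\geq n$. If a metric $h$ on $M$ satisfies $R_h\,h\geq\sigma g$ for a constant $\sigma>0$, then $\mathcal A_{\mathbf S^2}(M,g)\leq8\pi/\sigma$.
\end{corollary}

\begin{proof}
Let $b,a_1,\ldots,a_n$ be the pull-backs by $f$ of the standard generators of $H^2(\mathbf S^2;\mathbf Z)$ and $H^1(T^n;\mathbf Z)$. The integral of their product over $M$ is $\deg f\neq0$. In particular, $a_1,\ldots,a_n$ are linearly independent over $\mathbf R$. The sphere $S$ given by Proposition \ref{Prop: sphere} is not null-homotopic, because $\int_Sb\neq0$.
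\end{proof}

\section{The Case of Equality}

If $R_g\geq2$, then \eqref{Eq: condition} holds with $h=g$ and $\sigma=2$. The next lemma gives a criterion for improving this constant.

\begin{lemma}\label{Lem: deformation}
Let $(M^m,g)$ be a closed Riemannian manifold with $m\geq2$ and $R_g\geq2$. Let $\alpha$ be a harmonic $1$-form, possibly zero, and suppose that the mean value
\begin{equation*}
c=\fint_M\left(R_g-2+|\nabla\alpha|^2\right)\mathrm d\mu_g
\end{equation*}
is positive. Then $R_h\,h\geq\sigma g$ for some metric $h$ on $M$ and some constant $\sigma>2$.
\end{lemma}

\begin{proof}
For $t\geq0$ put $g_t=g+t\,\alpha\otimes\alpha$, so that $g_t\geq g$. The first variation formula for scalar curvature \cite[Theorem 1.174]{Bes} gives
\begin{equation*}
R_{g_t}=R_g+tq+O(t^2),\qquad q=\Div\Div(\alpha\otimes\alpha)-\Delta_g|\alpha|^2-\Ric_g(\alpha^\sharp,\alpha^\sharp).
\end{equation*}
By the divergence theorem and the Bochner formula for the harmonic form $\alpha$,
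\begin{equation*}
\int_Mq\,\mathrm d\mu_g=-\int_M\Ric_g(\alpha^\sharp,\alpha^\sharp)\,\mathrm d\mu_g=\int_M|\nabla\alpha|^2\,\mathrm d\mu_g.
\end{equation*}
Thus $R_g-2+q$ has mean value $c$, and there is a smooth function $v$ with
\begin{equation*}
2\Delta_gv=R_g-2+q-c.
\end{equation*}
For small $t$ the function $u_t=1+tv$ is positive, and
\begin{align*}
R_{g_t}-2u_t^{-1}\Delta_{g_t}u_t&=R_g+t\,(q-2\Delta_gv)+O(t^2)\\
&=2+(1-t)(R_g-2)+ct+O(t^2),
\end{align*}
uniformly on the compact manifold $M$. Since $R_g\geq2$ and $c>0$, we can fix $t\in(0,1)$ so small that this expression is everywhere at least $\sigma:=2+ct/2$. By Lemma \ref{Lem: conformal}, the metric $h=u_t^{2/(m-1)}g_t$ satisfies $R_h\,h\geq\sigma g_t\geq\sigma g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Corollary \ref{Cor: area} with $h=g$ and $\sigma=2$ gives $\mathcal A_{\mathbf S^2}(M,g)\leq4\pi$.

Suppose that equality holds. By the same corollary, no metric $h$ satisfies \eqref{Eq: condition} with $\sigma>2$. Hence the nonnegative number $c$ in Lemma \ref{Lem: deformation} vanishes for every harmonic $1$-form. This means that $R_g\equiv2$ and that every harmonic $1$-form is parallel.

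Since $\dim H^1(M;\mathbf R)\geq n$, the Hodge theorem now provides $n$ orthonormal parallel vector fields on $M$. By the de Rham splitting theorem, the universal covering of $(M,g)$ is a Riemannian product $X\times\mathbf R^n$, where $X$ is a complete simply connected surface. The scalar curvature of $X$ is identically $2$, so $X$ is the unit sphere.
\end{proof}

\end{document}
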